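\documentclass[aps,pre,onecolumn,tightenlines]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Exact avalanche statistics in digital memcomputing machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Digital memcomputing machines solve combinatorial problems by means of dynamical systems with memory, whose variables flip in avalanches. A mean-field argument has suggested that these machines tune themselves to a critical branching process with exponent $\tau=3/2$, while later simulations on 3-SAT gave exponents between 2 and 3. We derive the avalanche distribution with no mean-field assumption. We treat machines integrated at finite precision on random or planted 3-SAT, over any fixed number of steps, in the limit of many variables. We prove that finite avalanches have either an exponential tail or a power-law tail. In the second case the exponent is exactly $3/2$ for the avalanche of a random flip, and $5/2$ when each avalanche is counted once. The power law occurs only at isolated clause densities, or at isolated widths of a smooth detection window. At the first such width there is a continuous percolation transition with a scaling function of Borel type. The predicted exponent is therefore exact, but on bounded time intervals it requires tuning.
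\end{abstract}

\maketitle

\section{Introduction}

Memcomputing is an approach to computation in which the dependence of a system on its own past does part of the processing. A digital memcomputing machine (DMM) encodes a Boolean problem in a circuit of voltages coupled to memory variables~\cite{DMM,BPD}. During the search for a solution the voltages change sign in bursts, or avalanches. The statistics of these bursts are among the main evidence offered for collective behavior in DMMs.

Bearden, Sheldon and Di Ventra~\cite{BSD} argued that avalanche sizes follow the critical Borel distribution, with exponent $\tau=3/2$. Their argument assumes that flips reproduce independently, with a Poisson number of offspring whose mean $\mu$ tends to one. They measured $\tau=1.51\pm0.02$ on 3-SAT and concluded that DMMs tune themselves to criticality, whatever the problem. Sipling, Zhang and Di Ventra later defined avalanches as clusters of neighboring flips within a time window, and related them to correlated percolation~\cite{LRO}. On 3-SAT they found exponents between 2 and 3 for some parameters and no power law for others~\cite{PSE}. Most recently, $\tau=1.517\pm0.004$ was fitted for fully connected spin glasses~\cite{DSD}. To our knowledge, no avalanche law has been derived from the equations of motion.

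In this paper we derive one. We show that the finite avalanches of a DMM on 3-SAT form exactly a multitype branching process, with all correlations due to memory included. We then prove that $3/2$ is its only possible power-law exponent (Theorem~\ref{t1}) and that the power law occurs only at isolated parameter values (Theorem~\ref{t2}). We determine the scaling near the transition (Theorem~\ref{t3}) and show that the transition does occur for the equations of Ref.~\cite{BSD} (Theorem~\ref{t4}).

Several ideas come from earlier work. Korchinski \emph{et al.}~\cite{Kor} showed, for a stochastic spreading model, that merging cascades have the percolation exponent $5/2$. Notarmuzi \emph{et al.}~\cite{Not} treated the time resolution of an event series as a percolation parameter. Conditioning on whole trajectories is the dynamic cavity method~\cite{NB,KM}. Square-root singularities are classical for irreducible positive systems of equations~\cite{FS,BBY}, but reducible systems can have other exponents, such as $5/4$ or $9/8$~\cite{BD}. The system we obtain cannot be assumed irreducible. Our main step is to show that it has a symmetry that excludes these exponents.

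We now fix the setting. An instance has $N$ variables and $\lfloor\alpha N\rfloor$ independent clauses. Each clause $n$ contains three distinct variables chosen uniformly, with signs $q_{ni}=\pm1$ that record negations. The three signs may have any joint law that is invariant under permutations. The uniform law gives random 3-SAT. Other laws give the planted ensembles of Ref.~\cite{Bar}, with the planted solution taken to be all true.

Variable $i$ is represented by a voltage $v_i$, read as true when $v_i\ge0$. We follow the machine for $K$ integration steps and assume only the following.
\begin{itemize}
\item[(A1)] Voltages take values in a finite set. Their initial values are independent, with a common law $p_0$.
\item[(A2)] At step $k$, each clause sends to each of its terminals a current. This current is a function of the clause's signs and of its three voltages at steps $0,\dots,k$. The rule treats the terminals alike.
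\item[(A3)] The value $v_i^{k+1}$ is a function of $v_i^k$ and of the unordered list of currents received at step $k$. A voltage in no clause stays constant.
\end{itemize}
The rules may depend on $k$, but not on $N$ or $\alpha$. Memory enters through the dependence on the past in (A2).

Fix an observation interval $K_0<k\le K$. A \emph{flip} is a pair $(i,k)$ in this interval such that $v_i^{k-1}$ and $v_i^k$ have different truth values. Each clause carries $3K^2$ independent coins, one for each choice of two of its terminals and of a time at each. The coin for times $k,k'$ is open with probability $p(|k-k'|)$. An open coin \emph{links} the two corresponding flips if both occur. An \emph{avalanche} is a connected cluster of flips, and its \emph{size} is the number of distinct voltages in it.

A \emph{sharp window} has $p(\ell)=1$ for $\ell\le\ell_0$ and $p(\ell)=0$ otherwise. This is the definition of Ref.~\cite{LRO}. To vary the width continuously we also use the \emph{smooth window}
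\begin{equation}
p(\ell)=\Big[1+\big((\ell+1)/\Delta\big)^{\zeta}\Big]^{-1},\qquad \Delta>0,
\end{equation}
where $\zeta>0$ is fixed and may be arbitrarily large.

As $N\to\infty$, the neighborhood of a random variable converges to a Poisson tree, and empirical averages of bounded local quantities converge in probability to their expectations on that tree~\cite{vdH}. We assume that the limiting number $n_f$ of flips per voltage is positive. Whether a flip lies in an avalanche of size $s$ is decided within distance $s+K+1$. Hence the following limits exist:
\begin{itemize}
\item $P(s)$, the fraction of flips that lie in avalanches of size $s$;
\item $H(s)$, the number of avalanches of size $s$ divided by $N$.
\end{itemize}
The law $P$ is the counterpart of the Borel law for the progeny of a typical flip, and $H$ is the histogram of avalanches. The fraction of flips in avalanches that diverge with $N$ is $\theta=1-\sum_sP(s)$.

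\section{Branching analysis}

With these definitions we can derive equations for $P$ and $H$. Put $\lambda=3\alpha$. A \emph{variable branch} is a top voltage with a Poisson($\lambda$) number of independent clause branches attached. A \emph{clause branch} is a clause with one free terminal and with independent variable branches at the other two. The limiting tree is a variable branch, and we call its top voltage the root.

A clause branch can be driven by prescribing a voltage history $a=(a^0,\dots,a^K)$ at its free terminal. It then returns a current history $b=(b^0,\dots,b^{K-1})$. A variable branch can be driven by an extra current $b$, and it returns a history $a$. There are finitely many histories. Suppose that branches are joined at a voltage or a clause, and that histories are proposed for the joining edges. By induction on $k$, these are the true histories if and only if the junction obeys its own rule and each branch, driven separately, returns the proposed history.

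Let $\hat\nu(a,b)$ and $\nu(a,b)$ be the probabilities of the two responses. Then
\[
\nu(a,b)=e^{-\lambda}p_0(a^0)\sum_{d\ge0}\frac{\lambda^d}{d!}\sum\hat\nu(a,b_1)\cdots\hat\nu(a,b_d),
\]
where the inner sum is over the $b_1,\dots,b_d$ that together with $b$ generate $a$. In turn, $\hat\nu$ is a polynomial in the $\nu$ of histories that are one step shorter. By induction, $\nu$ is an entire function of $\lambda$, and whether it vanishes does not depend on $\lambda>0$. The same holds for $n_f$.

Histories alone do not describe an avalanche, because two flips of one voltage may be connected through a distant part of the tree. We therefore use \emph{labels} $\sigma=(a,b,F,\pi,\pi')$. Here $F$ is a nonempty set of flips of $a$, and $\pi,\pi'$ are partitions of $F$ whose join $\pi\vee\pi'$ has a single block. The partition $\pi$ records connections on the variable side of an edge, and $\pi'$ records those on the clause side.

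A clause branch \emph{realizes} $\sigma$ if, driven by $a$, it returns $b$ and its own links have three properties:
\begin{itemize}
\item they connect $F$ to no other flip of the free terminal, in which case we call $F$ \emph{closed};
\item they induce the partition $\pi'$ on $F$;
\item they connect $F$ to finitely many flips.
\end{itemize}
A variable branch realizes $\sigma$ if, driven by $b$, it returns $a$ and the same holds at its top voltage, with $\pi$ in place of $\pi'$.

Let $u_\sigma(z)$ and $w_\sigma(z)$ be the expectations of $z^s$, restricted to these events, for a clause branch and a variable branch respectively. Here $s$ counts the voltages that have a flip connected to $F$. A top voltage is counted and a free terminal is not. We also allow \emph{empty labels}, with $F=\emptyset$, and give them the constant weight $w_\sigma=\nu(a,b)$.

The junctions are described by two functions. For nonempty labels, $V(\sigma_1,\dots,\sigma_d)$ equals $e^{-\lambda}p_0(a^0)$ if all labels have the same $a$ and $F$, their currents generate $a$, and each $\pi_r$ is the join of the $\pi'$ of all the other labels. Otherwise $V=0$. An empty join is the partition into singletons.

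For three labels, possibly empty, $W(\sigma_1,\sigma_2,\sigma_3)$ is the probability over the signs and coins of one clause that:
\begin{itemize}
\item[(i)] the three histories $a_r$ produce the three currents $b_r$;
\item[(ii)] no link joins $F_1\cup F_2\cup F_3$ to a flip outside this set;
\item[(iii)] the links and the partitions $\pi_1,\pi_2,\pi_3$ together connect this set;
\item[(iv)] each $\pi'_r$ is the partition of $F_r$ induced by the links and by the $\pi$ of the other two terminals.
\end{itemize}
Both $V$ and $W$ are symmetric in their arguments.

\begin{lemma}\label{l1}
For $0\le z\le1$, the functions $u_\sigma,w_\sigma$ of nonempty labels are the least nonnegative solution of
\begin{align}
w_\sigma&=z\sum_{d\ge0}\frac{\lambda^d}{d!}\sum_{\sigma_1,\dots,\sigma_d}V(\sigma,\sigma_1,\dots,\sigma_d)\,u_{\sigma_1}\cdots u_{\sigma_d},\label{ew}\\
u_\sigma&=\sum_{\sigma_1,\sigma_2}W(\sigma,\sigma_1,\sigma_2)\,w_{\sigma_1}w_{\sigma_2}.\label{eu}
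\end{align}
Moreover,
\begin{equation}
\G(z):=\sum_sP(s)z^s=\frac{z}{n_f}\sum_{d\ge1}\frac{\lambda^d}{d!}\sum_{\sigma_1,\dots,\sigma_d}|F|\,V(\sigma_1,\dots,\sigma_d)\,u_{\sigma_1}\cdots u_{\sigma_d},\label{eG}
\end{equation}
and $\sum_ssH(s)z^s$ is the same expression without the factor $|F|/n_f$.
\end{lemma}

\begin{proof}
Take a variable branch with $d$ clause branches. A chain of links can pass from one clause branch to another only through a flip of the top voltage. So $F$ is closed exactly when it is closed in every clause branch, and its partition is then the join of theirs. Hence the branch realizes $\sigma$ exactly when it starts from $a^0$ and its clause branches realize labels with $V(\sigma,\sigma_1,\dots,\sigma_d)\ne0$.

These labels are unique, because $b_r$ and $\pi_r'$ are read from branch $r$, and $V$ then prescribes $\pi_r$. They are valid labels, because $\pi_r\vee\pi'_r=\pi\vee\pi'$. The clause branches are independent and their sizes add, which gives Eq.~\eqref{ew}. The same argument without the extra edge gives the formulas at the root. There, a finite avalanche corresponds to a closed set $F$ whose partition has one block.

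Now let a clause branch realize $\sigma$. For $r=1,2$, let $F_r$ be the set of flips of terminal $r$ that are connected to $F$. Let $\pi_r$ be the partition of $F_r$ induced by variable branch $r$, and define $\pi_r'$ by (iv). Then (i)--(iv) hold, and (iii) shows that $\pi_r\vee\pi'_r$ has one block whenever $F_r\ne\emptyset$. Each variable branch realizes its label.

Conversely, suppose that (i)--(iv) hold and that the variable branches realize $\sigma_1,\sigma_2$. By (ii), $F$ is closed and its cluster is finite. By (iv), its partition is $\pi'$. By (ii) and (iii), $F_r$ is exactly the set defined above, so the labels are again unique. This gives Eq.~\eqref{eu}.

Finally, iterating the equations from zero adds up the clusters of bounded depth. Every finite cluster has finite depth, so the iterates increase to $(u,w)$. This limit is the least nonnegative solution.
\end{proof}

Collect the unknowns in a vector $g=(g_t)$, and call the index $t$ a \emph{type}. Let $t\mapsto\bar t$ exchange $u_\sigma$ and $w_\sigma$. Since $V$ and $W$ are symmetric, Eqs.~\eqref{ew} and~\eqref{eu} take the gradient form
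\begin{equation}
g_t=\frac{\partial\Phi}{\partial g_{\bar t}},\qquad
\Phi=z\sum_{d\ge1}\frac{\lambda^{d-1}}{d!}\sum V\,u_{\sigma_1}\cdots u_{\sigma_d}+\frac13\sum W\,w_{\sigma_1}w_{\sigma_2}w_{\sigma_3}.\label{egrad}
\end{equation}
The function $\Phi$ is entire in $(z,g)$ and has nonnegative coefficients.

Call a nonempty label \emph{live} if $u_\sigma(1)w_\sigma(1)>0$. If a monomial of $\Phi$ is positive at $g(1)$, then Eq.~\eqref{egrad} shows that all its nonempty labels are live. Only such monomials contribute to Eq.~\eqref{eG} or to the equation of a live label. We therefore delete the other labels, and from now on $0<g_t\le1$ for $0<z\le1$.

Dividing each equation by its value at $z=1$ turns its right side into an offspring generating function. Finite avalanches are thus exactly a Galton--Watson process with finitely many types. Equation~\eqref{egrad} replaces the Borel equation $g=ze^{\mu(g-1)}$.

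The role of $\mu$ is played by the matrix
\[
J_{tt'}=\frac{\partial^2\Phi}{\partial g_{\bar t}\,\partial g_{t'}},
\]
evaluated at the solution. Write $t\to t'$ if $J_{tt'}>0$. Arrows alternate between $u$ types and $w$ types. A \emph{class} is a strongly connected component of this directed graph. A class $A$ is \emph{critical} if the block $J_{AA}$ has spectral radius $\rho(J_{AA})=1$ at $z=1$.

\begin{lemma}\label{l2}
(a) We have $\rho(J)\le1$ for $0<z\le1$.
(b) A critical class contains types $t,t',t''$, not necessarily distinct, with $\partial^3\Phi/\partial g_{\bar t}\,\partial g_{t'}\,\partial g_{t''}>0$.
(c) No path leads from one critical class to another. In particular, the powers of $J$ are bounded.
\end{lemma}

\begin{proof}
(a) For $z<1$ the derivative $g'(z)$ is finite, and differentiating Eq.~\eqref{egrad} gives $g'\ge Jg'$. Every $w_\sigma$ contains a factor $z$, so $w_\sigma'>0$. Hence $g'>0$ on any class that contains a cycle, and $\rho(J_{AA})\le1$ follows. Now let $z\to1$.

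(b) Otherwise the equations of the class are affine in $g_A$, say $g_A=J_{AA}g_A+f$ with $f\ge0$ at $z=1$. Multiplying by the positive left Perron vector of $J_{AA}$ gives $f=0$. The iteration from zero then remains zero on $A$, which contradicts $g_A>0$.

(c) Mixed derivatives commute, so $J_{tt'}=J_{\bar t'\bar t}$. Thus barring the types reverses every path, and $\bar A$ is a critical class whenever $A$ is. Take $t,t',t''\in A$ as in (b). Since $g>0$ and $\Phi$ has nonnegative coefficients, we also have $\partial^2\Phi/\partial g_{t'}\partial g_{t''}>0$. This says that $\bar t'\to t''$, so there is an arrow from $\bar A$ to $A$. The same argument applied to $\bar A$ gives an arrow from $A$ to $\bar A$. Hence $A=\bar A$.

If a path leads from a critical class $A$ to a critical class $B$, its reverse leads from $\bar B=B$ to $\bar A=A$. So $A=B$. Every path therefore meets at most one critical class. Critical blocks have bounded powers and the powers of the other blocks decay geometrically, so the powers of $J$ are bounded.
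\end{proof}

We next vary a parameter $\xi\in(0,\infty)$. It is either the density $\alpha$, with any fixed window, or the width $\Delta$ of a smooth window, with $\alpha$ fixed. In both cases $\Phi$ is jointly real analytic in $(z,g,\xi)$. The set of its nonzero coefficients does not depend on $\xi$. Hence the live labels and the classes do not depend on $\xi$ either.

\begin{lemma}\label{l3}
Let $A_1,\dots,A_m$, with $m\ge0$, be the classes that are critical at $\xi_0$. Then $g$ is continuous at $(z,\xi)=(1,\xi_0)$. For $z\le1$ near this point,
\begin{equation}
\G=\mathcal R\big(z,\xi,\sqrt{D_1},\dots,\sqrt{D_m}\big),\label{eR}
\end{equation}
where $\mathcal R$ and the $D_j(z,\xi)$ are real analytic. At $(1,\xi_0)$ we have $D_j=0$ and $\partial_zD_j=-1$, and the derivative of $\mathcal R$ with respect to $\sqrt{D_j}$ is a negative number $-C_j$. Also $D_j(1,\xi)\ge0$, with equality exactly when $A_j$ is critical at $\xi$. The same holds for $\sum_ssH(s)z^s$, with a different $\mathcal R$.
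\end{lemma}

\begin{proof}
Let $g=g(1,\xi_0)$, and let $g^*$ be a limit point of $g(z,\xi)$ as $(z,\xi)\to(1,\xi_0)$. Then $g^*$ solves the same equations as $g$, so $x=g^*-g\ge0$. By Lemma~\ref{l2}(a), $\rho(J(g^*))\le1$. We have $x=\tilde Jx$, where $\tilde J$ is the average of $J$ along the segment from $g$ to $g^*$.

Suppose that $x\ne0$. Choose a class $A$ with $x_A\ne0$ from which no other such class can be reached. Then $x_A=\tilde J_{AA}x_A$, so $x_A>0$ and $\rho(\tilde J_{AA})=1$. We also have $\tilde J_{AA}\le J_{AA}(g^*)$. The spectral radius of an irreducible nonnegative matrix is strictly increasing in its entries, so these two matrices are equal. The entries of $J_{AA}$ are nondecreasing along the segment, so they must be constant. Hence $A$ is critical at $g$. But then Lemma~\ref{l2}(b) and $x_A>0$ force some entry to increase strictly. This contradiction proves continuity.

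Choose a $u$ type $t_j$ in each $A_j$, and put $y_j=g_{t_j}$. Deleting the rows and columns $t_j$ from $J$ leaves a matrix of spectral radius less than one. By the implicit function theorem, the other unknowns are analytic functions of $(z,\xi,y_1,\dots,y_m)$. At the base point they are nondecreasing in each $y_j$ to first order. By Lemma~\ref{l2}(c), the remaining equations decouple:
\[
y_j=\Psi_j(z,\xi,y_j).
\]

Drop the index $j$ on $y$ and $\Psi$. For $t\in A_j$, let $\kappa(t)>0$ be the total $J$-weight of the paths from $t_j$ to $t$ that do not revisit $t_j$. Implicit differentiation at the base point gives
\[
\Psi_{yy}\ge\sum_{t,t',t''\in A_j}\kappa(t)\,\frac{\partial^3\Phi}{\partial g_{\bar t}\partial g_{t'}\partial g_{t''}}\frac{\partial g_{t'}}{\partial y}\frac{\partial g_{t''}}{\partial y},
\qquad
\Psi_z\ge\sum_{t\in A_j}\kappa(t)\,\frac{\partial^2\Phi}{\partial g_{\bar t}\,\partial z}.
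\]
The omitted terms come from types outside $A_j$ and are nonnegative. The first sum is positive by Lemma~\ref{l2}(b), since $\partial g_t/\partial y>0$ on $A_j$. The second is positive because $A_j$ contains a $w$ type. Finally, $1-\Psi_y$ is the Schur complement of the entry $t_j$ in $1-J_{A_jA_j}$. So, at $z=1$, we have $\Psi_y=1$ exactly when $A_j$ is critical.

By the Weierstrass preparation theorem, $\Psi-y$ is a positive analytic factor times $(y-\beta_j)^2-\tilde D_j$. Here $\beta_j$ and $\tilde D_j$ are analytic in $(z,\xi)$, and $\tilde D_j=0$ and $\partial_z\tilde D_j<0$ at the base point. The true $y$ is real, so $\tilde D_j\ge0$ for $z\le1$. It is continuous and nondecreasing in $z$, which selects the root $y=\beta_j-\tilde D_j^{1/2}$. The root is double exactly when $\Psi_y=1$.

Let $D_j$ be the constant multiple of $\tilde D_j$ with $\partial_zD_j=-1$ at the base point, and substitute into Eq.~\eqref{eG}. That expression has a positive derivative in every live $u_\sigma$, so $C_j>0$. The argument for $H$ is identical.
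\end{proof}

\section{DMM equations of motion}

We now check that the analysis applies to the machine of Ref.~\cite{BSD}. Each clause has a fast memory $x_{f,n}$, a slow memory $x_{s,n}$, and a clause function $c_n=\frac12\min_{i\in n}(1-q_{ni}v_i)$. The equations are
\begin{align}
\dot v_i&=\sum_{n\ni i}\Big[x_{s,n}x_{f,n}\,q_{ni}\min_{j\in n,\,j\ne i}(1-q_{nj}v_j)+(1-x_{f,n})(q_{ni}-v_i)\,\mathbf 1\{2c_n=1-q_{ni}v_i\}\Big],\label{ev}\\
\dot x_{f,n}&=\beta\sqrt{x_{f,n}(1-x_{f,n})}\,(c_n-\gamma),\qquad
\dot x_{s,n}=\alpha_s\,x_{s,n}(x_{f,n}-c_n).\label{ex}
\end{align}
The voltages start uniformly in $[-1,1]$, and both memories start at 1.

We integrate by the Euler method with any prescribed step lengths. After each step, every variable is clipped to its allowed range. The voltages, including the initial ones, are rounded to a grid of spacing $\delta$. The memories of a clause are then functions of its signs and of its past voltages, and the bracket in Eq.~\eqref{ev} is the current of (A2). The upper bound on $x_{s,n}$ grows with $N$ and is not reached within $K$ steps when $N$ is large. Thus (A1)--(A3) hold for all values of the parameters. The same is true of the equations of Refs.~\cite{BPD,PSE} with prescribed steps.

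Reference~\cite{BSD} detects avalanches by a threshold on the norm of the vector of all voltage derivatives. This method cannot separate avalanches in the limit considered here. By local convergence, $|v^{k+1}-v^k|^2/N$ tends to a constant at each step, and a step with positive flip probability contains of order $N$ flips. Any detected event that includes such a step has size of order $N$. This is why we use the local definition of Ref.~\cite{LRO}.

\section{Results}

We first identify the possible tails. Exponents are stated for cumulative distributions, so that $\sum_{s'\ge s}P(s')\sim Cs^{1-\tau}$.

\begin{theorem}\label{t1}
For every machine satisfying (A1)--(A3), every density, every observation interval and every window, exactly one of the following holds.
\begin{itemize}
\item[(I)] No class is critical, and $P(s)$ and $H(s)$ are $O(e^{-cs})$ for some $c>0$.
\item[(II)] Some class is critical, and there are constants $C,C'>0$ with
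\begin{equation}
\sum_{s'\ge s}P(s')\sim Cs^{-1/2},\qquad \sum_{s'\ge s}H(s')\sim C's^{-3/2}.
\end{equation}
That is, $\tau=3/2$ for $P$ and $\tau=5/2$ for $H$.
\end{itemize}
\end{theorem}

\begin{proof}
If $m=0$, Lemma~\ref{l3} continues $\G$ analytically across $z=1$. A power series with nonnegative coefficients is singular at its radius of convergence (Pringsheim's theorem~\cite{FS}). The radius therefore exceeds one, which gives (I).

If $m\ge1$, Eq.~\eqref{eR} gives $\G(1)-\G(z)\sim\sqrt{1-z}\,\sum_jC_j$. The coefficients of $[\G(1)-\G(z)]/(1-z)$ are the tails of $P$, and they are monotone. The Tauberian theorem for power series~\cite[Sec.~XIII.5]{Fel} gives (II) for $P$, with $C=\pi^{-1/2}\sum_jC_j$. The same arguments apply to $sH(s)$, and summation by parts gives the tail of $H$.
\end{proof}

The exponent $3/2$ thus needs neither independent flips nor Poisson offspring. The value $5/2$ for the histogram lies in the range reported in Ref.~\cite{PSE}, and may explain why that range differs from $3/2$.

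We next ask whether case (II) can arise without tuning.

\begin{theorem}\label{t2}
Fix the machine and the observation interval. For a fixed window, sharp or smooth, case (II) occurs at only finitely many densities $\alpha$ in any bounded interval. For a fixed density, it occurs at only finitely many widths $\Delta$ in any bounded interval.

In particular, for a given machine and all but countably many $\alpha$, finite avalanches have an exponential tail for every observation interval and every sharp window.
\end{theorem}

\begin{proof}
Consider the voltages that can be reached from the root through clauses with at least one open coin. They form a Galton--Watson tree with mean offspring at most $2\lambda\min\{1,3K^2\max_\ell p(\ell)\}$, where $\ell<K$. For small $\xi$ this mean is less than one. Then $\theta=0$ and $\sum_ssP(s)<\infty$, so no class is critical.

Fix a class $A$, and let $E$ be the set of accumulation points in $(0,\infty)$ of the values of $\xi$ at which $A$ is critical. The set $E$ is closed. If $\xi_0\in E$, then $A$ is critical at $\xi_0$ by continuity. The zeros of the corresponding analytic function $D_j(1,\xi)$ accumulate at $\xi_0$, so this function vanishes identically nearby. Hence $E$ is also open. Since $E$ contains no small $\xi$, it is empty.

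There are finitely many classes, which proves the first two claims. The last claim follows by taking a countable union over $K_0$, $K$ and $\ell_0$.
\end{proof}

For the remaining results we need a bound on long-distance connections. Let $Z_L$ be the expected number of pairs of flips in a common finite avalanche, one at the root and the other at a voltage $L$ clauses away. For $L\ge1$, each such voltage is a $w$ type in generation $2L$ of the branching process. It follows that $Z_L$ is at most a constant times the sum of the entries of $J^{2L-1}$. By Lemma~\ref{l2}(c),
\begin{equation}
\sup_LZ_L<\infty.\label{eZ}
\end{equation}

\begin{theorem}\label{t3}
Fix $\alpha$, use a smooth window, and let $\Delta_c=\inf\{\Delta:\theta>0\}\in(0,\infty]$. For $\Delta<\Delta_c$, case (I) holds.

If $\Delta_c<\infty$, then at $\Delta_c$ we have $\theta=0$ and case (II) holds. In addition, there are positive constants $C_j,\kappa_j$, $j=1,\dots,m$, such that as $\epsilon=\Delta-\Delta_c\to0$,
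\begin{align}
\theta&\sim2\epsilon\sum_jC_j\sqrt{\kappa_j}\quad(\epsilon>0),\qquad
\chi:=\sum_ssP(s)\sim\frac1{|\epsilon|}\sum_j\frac{C_j}{2\sqrt{\kappa_j}},\label{eexp}\\
\frac1{|\epsilon|}\sum_{s>x/\epsilon^2}P(s)&\to\sum_j\frac{C_j}{2\sqrt\pi}\int_x^\infty y^{-3/2}e^{-\kappa_jy}\,dy\qquad(x>0).\label{escal}
\end{align}
\end{theorem}

\begin{proof}
The function $\theta=1-\G(1)$ is nondecreasing in $\Delta$, and it is continuous by Lemma~\ref{l3}. It vanishes for small $\Delta$, so $\Delta_c>0$. If $\Delta_c<\infty$, continuity gives $\theta(\Delta_c)=0$. If no class were critical there, $\theta$ would be analytic near $\Delta_c$. Since it vanishes on the left, it would vanish on the right too, which is impossible. So case (II) holds at $\Delta_c$.

Next, condition on the tree and the dynamics. Take two flips at voltages $L$ clauses apart, and let $T(\Delta)$ be the probability that they are connected inside a given finite ball. Consider one of the $L$ clauses between them, and fix all coins outside it. The flips are disconnected when all coins of this clause are closed. So if some state of the clause connects them, then in some state one of its coins is pivotal.

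For $\Delta$ in a compact interval, each state of the clause has probability bounded below, and so is each $\partial_\Delta p(\ell)$. Russo's formula~\cite{Gri} expresses $dT/d\Delta$ as the sum over coins of $\partial_\Delta p$ times the probability of being pivotal. It therefore gives $dT/d\Delta\ge cLT$, with $c>0$ depending only on the interval and the window. Integrate, enlarge the ball, and average. Whenever $\Delta<\Delta'$ and $\theta(\Delta')=0$, we obtain
\[
Z_L(\Delta)\le e^{-cL(\Delta'-\Delta)}Z_L(\Delta').
\]
Since $n_f\chi\le\sum_LZ_L$, Eq.~\eqref{eZ} shows that $\chi(\Delta)<\infty$. This proves case (I) below $\Delta_c$. Taking $\Delta'=\Delta_c$ also gives $\chi=O(1/|\epsilon|)$ for $\epsilon<0$.

Now apply Lemma~\ref{l3} at $\Delta_c$. Each $D_j(1,\Delta)$ is analytic, nonnegative, and zero at $\Delta_c$. Hence $D_j(1,\Delta)=\kappa_j\epsilon^2+O(\epsilon^3)$ with $\kappa_j\ge0$. Differentiating Eq.~\eqref{eR} in $z$ gives
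\[
\chi=\sum_j\frac{C_j+o(1)}{2\sqrt{D_j(1,\Delta)}}+O(1).
\]
The bound on $\chi$ forces every $\kappa_j$ to be positive, and the formula for $\chi$ follows.

At $z=1$, Eq.~\eqref{eR} gives $\theta=B\epsilon+|\epsilon|\sum_jC_j\sqrt{\kappa_j}+O(\epsilon^2)$ for some constant $B$. Since $\theta=0$ for $\epsilon<0$, we must have $B=\sum_jC_j\sqrt{\kappa_j}$. This completes Eq.~\eqref{eexp}.

Finally, for $\eta>0$, Eq.~\eqref{eR} gives
\[
\frac{\G(1)-\G(e^{-\eta\epsilon^2})}{\eta|\epsilon|}\to\sum_jC_j\,\frac{\sqrt{\kappa_j+\eta}-\sqrt{\kappa_j}}{\eta}.
\]
The two sides are the Laplace transforms in $x$ of the two sides of Eq.~\eqref{escal}. The functions in Eq.~\eqref{escal} are monotone and the limit is continuous. The continuity theorem for Laplace transforms~\cite[Sec.~XIII.1]{Fel} then gives pointwise convergence.
\end{proof}

Near $\mu=1$ the Borel law is proportional to $s^{-3/2}e^{-(1-\mu)^2s/2}$. Each term of Eq.~\eqref{escal} has this form, with $|1-\mu|=\sqrt{2\kappa_j}\,|\Delta-\Delta_c|$. The law of Ref.~\cite{BSD} is thus recovered as a scaling limit, in which $\mu$ is controlled by the detection window.

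It remains to show that the transition exists. We give a measurable criterion that applies to any observation interval, followed by an unconditional statement. Let $\phi$ be the limiting fraction of voltages that flip at least once. Let $r_n$ be the number of such voltages in clause $n$, and let $\omega=\E(r_n-1)_+$.

\begin{theorem}\label{t4}
(a) If $\alpha\omega>\phi$, then $\Delta_c<\infty$. At $\alpha=4.3$ this condition holds whenever $\phi\ge0.52$.

(b) Consider Eqs.~\eqref{ev} and~\eqref{ex} on uniformly random 3-SAT, with $K_0=0$, any $K\ge1$, and a first step of length $h$. Suppose that $\alpha=4.3$ and $h\ge1/10$, or that $h>0$ is arbitrary and $\alpha$ is large enough. Then, for all small enough $\delta$, we have $\Delta_c<\infty$. Moreover, every sharp window has $\theta>0$, and has a smaller density at which $\theta=0$ and case (II) holds.
\end{theorem}

\begin{proof}
(a) We use a mass-transport argument in the manner of Ref.~\cite{Hag}. Call a clause \emph{full} if all its coins are open. This has probability $\varpi$, independently of the dynamics, and $\varpi\to1$ as $\Delta\to\infty$. Join flipping voltages that share a full clause. If $\theta=0$, all resulting components are finite.

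Give each flipping voltage the charge $1-\sum_n(r_n-1)/r_n$, where the sum is over its full clauses. A finite component of the tree has total charge 1. By the mass-transport principle~\cite{AL}, sharing this charge equally within each component does not change the expected charge at the root. That expectation is $\phi-\varpi\alpha\omega$, so it is nonnegative. If $\alpha\omega>\phi$, this fails for large $\Delta$.

For the second claim, let $d$ be the degree of the root. By the Cauchy--Schwarz inequality,
\[
\alpha\omega\ge\alpha\,\E r_n-\alpha=\E[d\,\mathbf 1\{\text{root flips}\}]-\alpha\ge\lambda\phi-\tfrac12\sqrt\lambda-\alpha.
\]
At $\alpha=4.3$ the right side exceeds $\phi$ when $\phi\ge0.52$.

(b) We count paths from the root on which every voltage flips in the first step. The expected number of paths with $L$ clauses is $(2\lambda)^L$. Under the law that weights each such path equally, every voltage on the path has an independent Poisson($\lambda$) number of further clauses.

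Ignore rounding for the moment. In the first step the second term of Eq.~\eqref{ev} vanishes. Each off-path clause supplies a current $\pm X$ with a fair sign, where $X$ is the minimum of two independent uniform variables on $[0,2]$. Thus $\E X^2=2/3$ and $\E X^4=16/15$. Let $Y_i$ be the sum of these currents at voltage $i$, counted positive when it pushes $v_i$ toward the opposite sign.

A clause $n$ on the path opposes the flip only if $q_{ni}=\operatorname{sgn}v_i^0$, which has probability $1/2$. Its current then has magnitude at most $U_n=1-q_{nj}v_j^0$, where $j$ is its third variable. The variable $U_n$ is uniform on $[0,2]$. Let $B_i$ be the sum of $U_n$ over the opposing path clauses, so that $\E B_i\le1$. Voltage $i$ flips if $|v_i^0|<h(Y_i-B_i)$.

Given the $U_n$, these events are independent, and their probabilities decrease in each $U_n$. Harris's inequality~\cite{Gri} shows that they all occur with probability at least $\psi^{L+1}$, where
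\[
\psi=\E\min\{1,h(Y-B)_+\}
\]
is computed for an interior voltage of the path.

To include rounding, use the unrounded initial values and require
\[
\delta<|v_i^0|<h(Y_i-B_i)-\delta(2+hd_i),
\]
where $d_i$ is the degree of $i$. This event guarantees a flip and has the same independence and monotonicity. It replaces $\psi$ by a number $\psi_\delta$ that tends to $\psi$ as $\delta\to0$.

If $\theta=0$, we therefore have $Z_L\ge[2\lambda p(0)]^L\psi_\delta^{L+1}$. By Eq.~\eqref{eZ}, it follows that $\theta>0$ whenever $2\lambda p(0)\psi_\delta>1$. A sharp window has $p(0)=1$, and a smooth window has $p(0)\to1$ as $\Delta\to\infty$. So it suffices to prove that $2\lambda\psi>1$.

For fixed $h$ and $\alpha\to\infty$, the central limit theorem gives $\psi\to1/2$, which is enough. Now let $\alpha=4.3$, so $\lambda=12.9$. Since $\psi$ increases with $h$, we may take $h=1/10$. By Jensen's inequality in $B$ and the symmetry of $Y$,
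\[
10\,\psi\ge\E(Y-1)_+-\E(Y-10)_+\ge\tfrac12(\E|Y|-1)-\E(Y-10)_+.
\]
Let $Q$ be the sum of the squares of the off-path currents. Then $\E Q=8.6$, $\E Q^2=87.72$ and $\E Y^4=235.64$. The sharp Khintchine inequality~\cite{Sza} states that $\E|Y|\ge2^{-1/2}\E\sqrt Q$. Together with H\"older's inequality, it gives
\[
\E|Y|\ge\frac{(\E Q)^{3/2}}{(2\,\E Q^2)^{1/2}}>1.9 .
\]
Also, $(y-10)_+\le27y^4/(256\cdot10^3)$ for $y\ge0$, so $\E(Y-10)_+<0.013$. Hence $\psi>0.0437$ and $2\lambda\psi>1.12$.

Finally, fix a sharp window and let $\alpha_c$ be the infimum of the densities with $\theta>0$. It is positive by the proof of Theorem~\ref{t2}. Continuity gives $\theta(\alpha_c)=0$, so $\alpha_c<\alpha$. The analyticity argument in the proof of Theorem~\ref{t3} shows that case (II) holds at $\alpha_c$.
\end{proof}

\section{Conclusions}

We have replaced the mean-field description of avalanches in DMMs by an exact branching process. Whenever its tail is not exponential, the exponent is $3/2$ for the avalanche of a random flip and $5/2$ for the histogram. The Borel law appears as the scaling form near the transition. Criticality, however, occurs only at isolated clause densities and window widths, so over a bounded time interval the machine does not tune itself to it. The proofs also apply to local dynamics without memory. An exponent $3/2$ is therefore not by itself evidence of order induced by memory.

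These results have definite limits. We fix the number of steps and the precision before letting $N\to\infty$, and our constants are not uniform in either. We do not treat continuous time, step lengths adapted to the global state, or a separation of time scales that grows with $N$, as in Ref.~\cite{DSD}. An exponential cutoff may be large enough for a simulation to show an approximate power law over a broad range of parameters. Whether criticality emerges without tuning when the observation time grows with $N$ remains open.

\end{document}
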